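\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\def\Z{\mathbb{Z}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Mod{\mathrm{Mod}}
\def\ad{\mathrm{ad}}
\def\wh{\widehat}

\begin{document}

\title[A short construction of models]{A short construction of models for limit groups over hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groves and Wilton proved that every strict resolution of limit groups over a torsion-free hyperbolic group embeds canonically in a strict resolution of toral relatively hyperbolic limit groups, to which the modular automorphisms extend. We give a simpler proof. The embedding is given by an explicit cocycle on the JSJ tree, with values in an extension of centralizers. Neither strong accessibility nor quasiconvex enclosures are needed.
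\end{abstract}

\maketitle

Fix a non-elementary torsion-free hyperbolic group $\Gamma$. A \emph{$\Gamma$--limit group} is a finitely generated, fully residually $\Gamma$ group. Sela \cite{Sela7} described the homomorphisms from any finitely generated group to $\Gamma$ in terms of resolutions of $\Gamma$--limit groups and their modular automorphisms. The groups in this description can fail to be finitely presented, since all finitely generated subgroups of $\Gamma$ are among them. Groves and Wilton \cite{GW} overcame this by embedding each of them in a well-behaved group, called a \emph{model}, to which its modular automorphisms extend. Our purpose is to give a simpler proof of their main theorems.

\begin{theorem}[Groves--Wilton]\label{t:one}
Every freely indecomposable $\Gamma$--limit group $L$ has a homomorphism $\eta$ to a freely indecomposable $\Gamma$--limit group $M$ with the following properties.
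\begin{enumerate}
\item The map $\eta$ is injective.
\item The group $M$ is toral relatively hyperbolic, hence finitely presented.
\item There is a natural homomorphism $\Phi\co\Mod(L)\to\Mod(M)$.
\item For all $\alpha\in\Mod(L)$ we have $\Phi(\alpha)\circ\eta=\eta\circ\alpha$.
\end{enumerate}
\end{theorem}

We regard $\Mod(L)$ as a subgroup of $\Aut(L)$. Our map $\Phi$ takes inner automorphisms to inner automorphisms, so the theorem also holds for the images in $\Out(L)$ and $\Out(M)$.

The model depends on a strict resolution of $L$. As in \cite{GW}, the maps in a resolution need not be onto, and the last group comes with a fixed strict map to $\Gamma$.

\begin{theorem}[Groves--Wilton]\label{t:two}
A strict resolution $L_0\to\cdots\to L_n$ canonically determines a commutative diagram
\[
\xymatrix{
L_0\ar[d]^{\eta_0}\ar[r]^{\lambda_0} & L_1\ar[d]^{\eta_1}\ar[r]^{\lambda_1} & \cdots\ar[r] & L_n\ar[d]^{\eta_n}\ar[r]^{\lambda_n} & \Gamma\ar@{=}[d]\\
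M_0\ar[r]^{\mu_0} & M_1\ar[r]^{\mu_1} & \cdots\ar[r] & M_n\ar[r]^{\mu_n} & \Gamma}
\]
whose lower row is a strict resolution, and in which every $\eta_i$ has properties (1)--(4) of Theorem \ref{t:one}.
\end{theorem}

Consequently, a homomorphism $\lambda_n\alpha_n\cdots\lambda_0\alpha_0$ with $\alpha_i\in\Mod(L_i)$ extends to the homomorphism $\mu_n\Phi(\alpha_n)\cdots\mu_0\Phi(\alpha_0)$ from $M_0$ to $\Gamma$.

The inductive step in these theorems starts from a strict map $\rho\co L\to N$, with $N$ toral relatively hyperbolic. Groves and Wilton replace each rigid vertex group of the JSJ decomposition of $L$ by its \emph{quasiconvex enclosure} in $N$, whose existence rests on the strong accessibility theorem of Louder--Touikan \cite{LT}. They then identify edges that have become conjugate, rebuild the abelian and socket vertex groups, and prove that the result is the JSJ decomposition of a freely indecomposable group containing $L$. Strictness of the new map to $N$ takes a further induction along the Louder--Touikan hierarchy.

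Here we keep $N$ whole and extend some of its centralizers. The embedding is given by the formula
\[
\eta(h)=c(o,ho)\,\rho(h),
\]
where $c$ is a cocycle on part of the JSJ tree. Injectivity is the observation that a certain word in a free product is reduced. The formula also gives a universal property, from which we obtain $\Phi$. The model is the free factor containing $L$, and its JSJ decomposition never has to be computed. Apart from classical facts about trees and surfaces, we use only background that is also assumed in \cite{GW}: JSJ theory, Sela's characterization of $\Gamma$--limit groups, and basic results on relative hyperbolicity, including Dahmani's combination theorem.

Our groups $M_i$ are in general not isomorphic to those of \cite{GW}. We do not treat the algorithmic applications in \cite[\S\S6--8]{GW}, which concern those particular groups.

Section \ref{s:example} explains the idea in an example and compares it with earlier constructions. Section \ref{s:prelim} contains definitions and quoted results. We construct the model in Section \ref{s:construction} and establish its properties in Section \ref{s:properties}. Theorems \ref{t:one} and \ref{t:two} are deduced in Section \ref{s:resolutions}.

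\section{A motivating example}\label{s:example}

\begin{example}
Let $N$ be a non-abelian free group, let $\langle z\rangle$ be a maximal cyclic subgroup, and let $G=N*_{\langle z\rangle}N$ be the double. Then $G$ embeds as $\langle N,tNt^{-1}\rangle$ in
\[
\wh G=\langle N,t\mid [t,z]=1\rangle .
\]
Let $K$ be a CSA group containing $N$. Suppose that $f\co G\to K$ is the inclusion on the first copy of $N$, and is conjugation by some $k\in K$ on the second. Then $k$ is unique and commutes with $z$. So $f$ extends to $\wh G$ in exactly one way, by $t\mapsto k$. In particular, taking $K=\wh G$, the Dehn twist of $G$ in $z$ extends uniquely to $\wh G$, by $t\mapsto tz$.
\end{example}

In general we adjoin a letter $c(u,u')$ for each pair of rigid vertices $u,u'$ at distance two in the JSJ tree. Like $t$, it records the difference between two conjugating elements.

Embeddings into groups of this kind are well known. They appear in Sela's \emph{completions} \cite{Sela2}; see \cite[\S5]{AB} for an exposition, and \cite{Heil} for the hyperbolic case. Kharlampovich and Myasnikov \cite{KM} embedded every $\Gamma$--limit group in an iterated extension of centralizers of $\Gamma$, which gives items (1) and (2) of Theorem \ref{t:one}. We do not use these results, but our construction is a variant of the completion. The idea of deriving $\Phi$ from a universal property among CSA groups is taken from \cite{GW}.

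What we add is that a suitable completion has such a property, and that this suffices for both theorems. The variant matters. For instance, we do not attach $N$ to an abelian vertex group that meets only surfaces. If we did, a twist in the new edge would fix $G$ pointwise, and extensions of automorphisms would no longer be unique.

\section{Preliminaries}\label{s:prelim}

We write $\ad(k)$ for the map $g\mapsto kgk^{-1}$. Homomorphisms $f$ and $\ad(k)\circ f$ are called \emph{conjugate}. A map is \emph{a conjugation on} a subgroup if it agrees there with some $\ad(k)$.

A group is \emph{CSA} if its maximal abelian subgroups are malnormal. Then non-trivial elements have abelian centralizers, and non-abelian subgroups have trivial centralizers. A \emph{toral relatively hyperbolic} group is a torsion-free group that is hyperbolic relative to finitely many finitely generated abelian subgroups. Both these groups and $\Gamma$--limit groups are finitely generated, torsion-free and CSA, with finitely generated abelian subgroups (see \cite[\S1]{Sela7} and \cite[Corollary 5.12]{Groves}). In this section, $G$ is a freely indecomposable group with these four properties.

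\subsection{Surfaces}

Our surfaces are compact and hyperbolic. A \emph{curve} is a two-sided simple closed curve that is neither null-homotopic nor boundary-parallel. A \emph{multicurve} is a possibly empty union of disjoint, non-parallel curves. A surface is \emph{small} if it is a pair of pants, a twice-punctured projective plane or a once-punctured Klein bottle. We need three classical facts.
\begin{itemize}
\item[(S1)] If $\pi_1\Sigma$ acts on a tree with elliptic boundary subgroups, then there is a multicurve whose components fix edges and whose complementary regions have elliptic fundamental groups \cite[Theorem III.2.6]{MS}.
\item[(S2)] If $\Sigma$ has boundary and is not small, then every loop or proper arc that cannot be homotoped into the boundary essentially crosses a curve that does not bound a M\"obius band. (Such a surface carries a pseudo-Anosov map \cite{Penner}. One such curve, together with its image under a high power, fills $\Sigma$.)
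\item[(S3)] An injection $\pi_1\Sigma'\to\pi_1\Sigma$ that takes boundary subgroups into boundary subgroups has image of finite index \cite[Theorem 13.1]{Hempel}.
\end{itemize}

\subsection{JSJ decompositions}

\begin{definition}
A \emph{bipartite splitting} is a finite graph of torsion-free CSA groups in which every edge joins an abelian vertex group to a non-abelian one, and the edge groups at each non-abelian vertex are pairwise non-conjugate maximal abelian subgroups of that vertex group. The non-abelian vertex stabilizers of its Bass--Serre tree are its \emph{pieces}.
\end{definition}

In the tree, distinct edges at a non-abelian vertex have stabilizers that intersect trivially. So a non-trivial element fixes at most one abelian vertex. It follows that an abelian vertex stabilizer is the centralizer of each of its non-trivial elements, and that non-cyclic abelian subgroups are elliptic.

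Some vertices of our splittings $\Delta$ will be designated \emph{surface vertices}. Each carries a surface group, with one incident edge for each boundary component, carrying the boundary subgroup. Cutting along a multicurve $\gamma$ on these surfaces gives another bipartite splitting $\Delta_\gamma$. It has a new cyclic vertex for each curve, given by the M\"obius band that the curve bounds if there is one, and by an annular neighbourhood otherwise.

Guirardel and Levitt construct a canonical abelian JSJ decomposition of $G$ relative to its non-cyclic abelian subgroups (see \cite[Theorem 5, Proposition 6.3]{GLcyl} and \cite[Theorem 9.5]{GLjsj}). It is a bipartite splitting. Each of its edge groups, and each of its pieces other than those at surface vertices, is elliptic in every tree with abelian edge stabilizers in which non-cyclic abelian subgroups are elliptic.

\begin{definition}
The \emph{JSJ decomposition} $\Delta$ of $G$ is obtained from that splitting by cutting each once-punctured Klein bottle along its unique non-separating curve. Its \emph{surface vertices} are those surface vertices whose surfaces are not small. All its other non-abelian vertices are \emph{rigid}. We write $T$ for its tree, and $G_x$ for the stabilizer of a vertex or edge $x$.
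\end{definition}

The edge groups of $\Delta$ are finitely generated, and hence so are the vertex groups. A tree is \emph{primary} if its edge stabilizers are abelian and closed under taking roots, and non-cyclic abelian subgroups are elliptic. We use the following property.
\begin{itemize}
\item[(J)] The edge groups and rigid vertex groups of $\Delta$ are elliptic in every primary $G$--tree.
\end{itemize}
Only the small surfaces need comment. In a primary tree an element has the same fixed points as its square, so curves bounding M\"obius bands can be omitted from the multicurve in (S1). The only other curve on a small surface is the one we have cut.

The canonical primary JSJ decomposition of \cite{GW} is obtained from $\Delta$ by adding all roots of each edge group to that edge group and to the adjacent piece. This turns the surfaces into `sockets'. The roots already lie in the peripheral subgroups defined next. So our peripheral subgroups, envelopes, modular automorphisms and strict maps are the same as those of \cite{GW}.

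\subsection{Modular automorphisms and envelopes}

Let $w$ be an abelian vertex of the tree of a bipartite splitting. Its \emph{peripheral subgroup} $P_w$ is the smallest direct factor of $G_w$ containing the incident edge groups. The \emph{envelope} $E_u$ of a rigid vertex $u\in T$ is generated by $G_u$ and the groups $P_w$ with $w$ adjacent to $u$ (cf.\ \cite{BF}).

Present $G$ using a maximal tree in some $\Delta_\gamma$. Let $e$ be an edge with abelian endpoint $w$, and let $z\in G_w$. If $e$ is outside the maximal tree, the \emph{twist} by $z$ in $e$ multiplies the stable letter of $e$ by $z$ and fixes the other generators. If $e$ is in the maximal tree, the twist fixes the vertex groups on the same side of $e$ as $w$, conjugates the others by $z$, and adjusts the stable letters accordingly. A \emph{vertex automorphism} is an automorphism of $G_w$ fixing $P_w$ pointwise, extended by the identity on the other generators.

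\begin{definition}
The \emph{modular group} $\Mod(G)$ is generated by the inner automorphisms and by the twists and vertex automorphisms of all the $\Delta_\gamma$.
\end{definition}

Every modular automorphism is a conjugation on every envelope. Indeed, a generator acts as some $\ad(k)$ on $G_u$ and as some $\ad(k')$ on an adjacent $P_w$. Then $k^{-1}k'$ centralizes the edge group, and hence $P_w$.

We recognize modular automorphisms by the following standard argument (cf.\ \cite[\S2]{Levitt}).

\begin{lemma}\label{l:recognize}
Suppose that $G$ is non-abelian. If $\alpha\in\Aut(G)$ is a conjugation on every piece of some $\Delta_\gamma$, then $\alpha\in\Mod(G)$.
\end{lemma}
\begin{proof}
The hypothesis survives composing $\alpha$ with inner automorphisms and with twists and vertex automorphisms of $\Delta_\gamma$. We use these to make $\alpha$ the identity on one non-abelian vertex group, and then on all the other vertex groups, working outwards along a maximal tree.

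Suppose that we next cross the edge $e$, so $\alpha$ fixes $G_e$ pointwise. If we arrive at a non-abelian vertex, then $\alpha$ acts there as conjugation by an element centralizing $G_e$, and a twist in $e$ corrects this. If we arrive at an abelian vertex $w$, then $\alpha$ preserves $G_w$, the centralizer of $G_e$. As $\alpha$ is a conjugation on each incident edge group and $G_w$ is malnormal, $\alpha$ fixes these groups, and hence $P_w$, pointwise. So a vertex automorphism corrects $\alpha$ on $G_w$. Neither move disturbs the vertex groups already treated.

Finally, let $t$ be the stable letter of an edge $e$. Now $\alpha$ fixes $G_e$ and $tG_et^{-1}$ pointwise, so $t^{-1}\alpha(t)$ centralizes $G_e$. Thus $\alpha$ is a product of twists.
\end{proof}

\subsection{Strict homomorphisms and resolutions}\label{ss:strict}

\begin{definition}
A homomorphism from $G$ to a $\Gamma$--limit group is \emph{strict} if it is injective on the envelopes and peripheral subgroups of $\Delta$, and every surface vertex group has non-abelian image.
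\end{definition}

For a possibly freely decomposable group, we ask this of the restriction to each \emph{Grushko factor}, meaning each non-cyclic freely indecomposable free factor. The usual definition also asks that the Grushko factors map into separate factors of a free decomposition of the target. We never need this condition, and we show in Section \ref{s:resolutions} that the models inherit it when it holds.

A \emph{strict resolution} is a sequence $L_0\to\cdots\to L_n\to\Gamma$ of strict maps between $\Gamma$--limit groups. We quote Sela's theorem \cite[\S1, especially Theorem 1.31]{Sela7} in the form in which it is used in \cite{GW}.

\begin{theorem}[Sela]\label{t:sela}
Every $\Gamma$--limit group is the first term of a strict resolution. Conversely, if $G$ has a strict map to a $\Gamma$--limit group then $G$ is a $\Gamma$--limit group. Finite free products of $\Gamma$--limit groups are $\Gamma$--limit groups.
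\end{theorem}

\subsection{Relative hyperbolicity}

Toral relative hyperbolicity passes to finite free products, and to free factors \cite[Proposition 3.4]{GLsplit}. We also need the following case of \cite[Theorem 0.1]{Dahmani}.

\begin{theorem}[Dahmani]\label{t:dahmani}
If the abelian vertex groups of a bipartite splitting are finitely generated and its pieces are toral relatively hyperbolic, then its fundamental group is toral relatively hyperbolic.
\end{theorem}

To obtain this form, declare the cyclic edge groups to be parabolic in the pieces \cite[Corollary 1.7]{Osin}. Each edge then glues a maximal parabolic subgroup into a different parabolic subgroup, so parts $(3)$ and $(3')$ of Dahmani's theorem apply, one edge at a time.

\section{The construction of models}\label{s:construction}

This section and the next prove the inductive step.

\begin{theorem}\label{t:step}
Let $\rho\co G\to N$ be a strict map of $\Gamma$--limit groups, with $G$ freely indecomposable and $N$ toral relatively hyperbolic. Then $\rho$ canonically determines:
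\begin{enumerate}
\item a freely indecomposable, toral relatively hyperbolic $\Gamma$--limit group $M$ containing $G$;
\item a strict map $\mu\co M\to N$ extending $\rho$;
\item a homomorphism $\Phi\co\Mod(G)\to\Mod(M)$ with $\Phi(\alpha)|_G=\alpha$ for all $\alpha$, and $\Phi(\ad(g))=\ad(g)$ for all $g\in G$.
\end{enumerate}
\end{theorem}

If $\Delta$ has no rigid vertex then $G$ is toral relatively hyperbolic by Theorem \ref{t:dahmani}, and we take $M=G$. From now on we assume that $\Delta$ has a rigid vertex. In particular, all its surfaces have boundary.

\subsection{The cocycle}

A \emph{block} is a connected component of the union of the closed stars of the rigid vertices of $T$. Fix a block $Y$, with stabilizer $H$, and a rigid vertex $o\in Y$. Then $H$ contains the stabilizers of all vertices of $Y$, and $H\backslash Y$ is finite. For an abelian vertex $w\in Y$, the group $\rho(G_w)$ is non-trivial, so it lies in a unique maximal abelian subgroup $Z_w$ of $N$.

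Let $W$ be a set of representatives for the $H$--orbits of abelian vertices of $Y$. For $w\in W$, let $D_w$ be the abelian group with a generator $c(u,u')$ for each ordered pair of rigid neighbours of $w$, and relations
\begin{equation}\label{e:relations}
\begin{gathered}
c(u,u')\,c(u',u'')=c(u,u''),\\
c(au,au')=c(u,u')\quad(a\in G_w),\qquad c(u,pu)=1\quad(p\in P_w).
\end{gathered}
\end{equation}
Let $v_0,\ldots,v_d$ represent the $G_w$--orbits of rigid neighbours, let $t_1,\ldots,t_d$ be a basis of $\Z^d$, and put $t_0=0$. Then
\[
c(av_i,bv_j)\mapsto(a^{-1}bP_w,\ t_j-t_i)
\]
defines an isomorphism $D_w\to(G_w/P_w)\times\Z^d$, whose inverse is given by $aP_w\mapsto c(v_0,av_0)$ and $t_j\mapsto c(v_0,v_j)$. So $D_w$ is free abelian of finite rank, and
\begin{equation}\label{e:vanish}
c(u,u')=1\quad\text{if and only if}\quad u'\in P_wu .
\end{equation}

Let $\mathcal Z$ be the set of conjugates in $N$ of the groups $Z_w$. For $Z\in\mathcal Z$, let $D(Z)$ be a copy of $\bigoplus D_w$, summed over those $w\in W$ with $Z_w$ conjugate to $Z$. Define
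\[
\wh H=\Big(\mathop{\ast}_{Z\in\mathcal Z}D(Z)\Big)\rtimes N,
\]
where $n\in N$ carries $D(Z)$ identically to $D(nZn^{-1})$. Each $Z$ is its own normalizer in $N$. So $\wh H$ is an extension of centralizers: it splits as a star with centre $N$, and with one edge $Z$ leading to a leaf $Z\times D(Z)$ for each conjugacy class in $\mathcal Z$.

Regard $D_w$ as a summand of $D(Z_w)$. Extend $c$ to pairs of rigid neighbours of every abelian vertex of $Y$ by the rule
\begin{equation}\label{e:equivariant}
c(hu,hu')=\rho(h)\,c(u,u')\,\rho(h)^{-1}\qquad(h\in H).
\end{equation}
This is consistent, since both sides equal $c(u,u')$ when $h\in G_w$. Now \eqref{e:relations} and \eqref{e:vanish} hold, with $c(u,u')\in D(Z_w)$, at every abelian vertex $w\in Y$.

For arbitrary rigid vertices $u,u'\in Y$, choose a path $u=u_0,w_1,u_1,\ldots,\allowbreak w_n,u_n=u'$ in $Y$ and set
\begin{equation}\label{e:product}
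c(u,u')=c(u_0,u_1)\,c(u_1,u_2)\cdots c(u_{n-1},u_n).
\end{equation}
By \eqref{e:relations}, backtracking does not change this product, so it is independent of the path. Hence \eqref{e:equivariant} and the first relation of \eqref{e:relations} hold for all rigid vertices of $Y$. It follows that
\[
\eta(h)=c(o,ho)\,\rho(h)
\]
defines a homomorphism $\eta\co H\to\wh H$, and that
\[
\eta(h)=c(o,u)\cdot c(u,hu)\rho(h)\cdot c(o,u)^{-1}
\]
for every rigid $u\in Y$. If $h$ lies in $G_u$ or in an adjacent $P_w$ then $c(u,hu)=1$. Therefore
\begin{equation}\label{e:envelope}
\eta=\ad(c(o,u))\circ\rho\quad\text{on }E_u .
\end{equation}

\begin{lemma}\label{l:injective}
The map $\eta$ is injective.
\end{lemma}
\begin{proof}
Let $1\neq h\in H$. Expand $c(o,ho)$ as in \eqref{e:product} along the geodesic, and write $c_i=c(u_{i-1},u_i)\in D(Z_{w_i})$. If $c_i=1$ then $u_i=pu_{i-1}$ for some $p\in P_{w_i}\le E_{u_{i-1}}$, and so $E_{u_i}=E_{u_{i-1}}$.

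If every $c_i$ is trivial, it follows that $ho\in E_o\,o$. Then $h\in E_o$, and $\eta(h)=\rho(h)\neq1$.

Otherwise, delete the trivial terms, and suppose that $c_i$ and $c_j$ become consecutive, with $i<j$. The envelope $E_{u_i}=E_{u_{j-1}}$ contains $P_{w_i}$ and $P_{w_j}$, which do not commute because $w_i\ne w_j$. Since $\rho$ is injective on this envelope, $Z_{w_i}\neq Z_{w_j}$. So $c(o,ho)$ is a non-empty reduced word in the free product of the $D(Z)$, and $\eta(h)\neq1$.
\end{proof}

\begin{lemma}\label{l:universal}
Let $K$ be a CSA group containing $N$. Suppose that $f\co H\to K$ is conjugate to $\rho$ on $E_u$ for each rigid $u\in Y$. Then there is a unique homomorphism $F\co\wh H\to K$ which is a conjugation on $N$ and satisfies $F\circ\eta=f$.
\end{lemma}
\begin{proof}
Write $f=\ad(k_u)\circ\rho$ on $E_u$. The element $k_u$ is unique, because $\rho(E_u)$ is non-abelian. Hence $k_{hu}=f(h)k_u\rho(h)^{-1}$ for $h\in H$, and in particular $k_{hu}=k_u$ for $h\in E_u$. It follows that
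\[
\kappa(u,u')=k_u^{-1}k_{u'}
\]
satisfies \eqref{e:equivariant} in place of $c$.

If $u$ and $u'$ are adjacent to $w$, then $P_w\le E_u\cap E_{u'}$. So $\kappa(u,u')$ centralizes $\rho(P_w)\ne1$, and hence centralizes $Z_w$. Thus $\kappa$ satisfies \eqref{e:relations}, and $c\mapsto\kappa$ defines a homomorphism from $D_w$ to the centralizer of $Z_w$ in $K$, for each $w\in W$. Extend these maps $N$--equivariantly to all summands of all the $D(Z)$. The summands of $D(Z)$ map into the centralizer of $Z$, which is abelian. We obtain a homomorphism $F_0\co\wh H\to K$ that is the identity on $N$ and takes $c$ to $\kappa$. Then
\[
F_0(\eta(h))=k_o^{-1}k_{ho}\,\rho(h)=k_o^{-1}f(h)k_o ,
\]
so $F=\ad(k_o)\circ F_0$ is as required.

Conversely, suppose that $F\circ\eta=f$ and $F|_N=\ad(k)$. By \eqref{e:envelope}, $F(c(o,u))\,k=k_u$ for all $u$. Taking $u=o$ gives $k=k_o$. So $F$ is determined on $N$ and on the elements $c(o,u)$, and these generate $\wh H$.
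\end{proof}

\subsection{Assembling the blocks}

Let $Y_1,\ldots,Y_m$ represent the $G$--orbits of blocks, with stabilizers $H_1,\ldots,H_m$. Embed $H_i$ in $\wh H_i$ by Lemma \ref{l:injective}, using a separate copy $N_i$ of $N$ for each $i$. Define $\wh G$ by amalgamating each $\wh H_i$ with $G$ along $H_i$. Then $G\le\wh G$. Write $j_i\co N\to\wh G$ for the embedding with image $N_i$.

The group $\wh G$ has a bipartite splitting $\wh\Delta$, with tree $\wh T$, obtained as follows. Collapse the blocks of $T$ to points, and in the resulting splitting of $G$ replace each vertex group $H_i$ by $\wh H_i$. Every edge at this vertex comes from a surface, and its group lies in $P_w$ for some $w\in Y_i$. By \eqref{e:envelope}, that group is conjugate in $\wh H_i$ into an edge group $Z$ of the star splitting of $\wh H_i$. So we may replace the vertex by the star, attaching each such edge to the corresponding leaf $Z\times D(Z)$.

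The non-abelian vertices of $\wh\Delta$ are the surface vertices of $\Delta$ and the \emph{base vertices}, which carry the groups $N_i$. By Theorem \ref{t:dahmani}, $\wh G$ is toral relatively hyperbolic, and so CSA. The peripheral subgroup of $Z\times D(Z)$ is $Z$. Thus, in $\wh T$,
\begin{equation}\label{e:peripheral}
P_y\le\wh G_x\quad\text{whenever $y$ is adjacent to a base vertex $x$.}
\end{equation}
The remaining abelian vertices of $\wh\Delta$ are those of $\Delta$ with no rigid neighbour, and their peripheral subgroups are unchanged.

\begin{proposition}\label{p:universal}
Let $K$ be a CSA group, with embeddings $f_1,\ldots,f_m$ of $N$ in $K$. Suppose that $f\co G\to K$ is conjugate to $f_i\circ\rho$ on $E_u$ whenever $u$ is a rigid vertex in a translate of $Y_i$. Then $f$ has a unique extension $F\co\wh G\to K$ such that $F\circ j_i$ is conjugate to $f_i$ for every $i$.
\end{proposition}
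\begin{proof}
An extension of $f$ to the amalgam $\wh G$ is the same as an extension of each $f|_{H_i}$ to $\wh H_i$. Apply Lemma \ref{l:universal}.
\end{proof}

By \eqref{e:envelope}, the inclusion $G\to\wh G$ and the maps $j_i$ themselves satisfy the hypothesis. So this property determines $\wh G$, with the inclusion of $G$ and the conjugacy classes of the $j_i$, up to unique isomorphism. In particular, none of our choices matter.

Taking $K=N$, $f=\rho$ and every $f_i$ to be the identity gives a canonical extension $\mu\co\wh G\to N$ of $\rho$, which is injective on the base vertex groups. By \eqref{e:peripheral} and the strictness of $\rho$, it is injective on every peripheral subgroup of $\wh\Delta$, and every surface group of $\wh\Delta$ has non-abelian image.

\begin{definition}
The \emph{model} $M$ is the unique Grushko factor of $\wh G$ that contains $G$.
\end{definition}

This exists because $G$ is non-cyclic and freely indecomposable. It is freely indecomposable and toral relatively hyperbolic. Being a free factor, it is malnormal in $\wh G$.

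\section{Further properties of models}\label{s:properties}

Let $\Lambda$ be the JSJ decomposition of $M$. The next lemma is all that we need to know about it.

\begin{lemma}\label{l:compare}\leavevmode
\begin{enumerate}
\item Each rigid vertex group of $\Lambda$ fixes a base vertex of $\wh T$. Each edge group of $\Lambda$ fixes a base vertex or an abelian vertex.
\item For every multicurve $\gamma$ in $\wh\Delta$ there is a multicurve $\delta$ in $\Lambda$ such that each piece of $\Lambda_\delta$ lies in a piece of $\wh\Delta_\gamma$, and each component of $\delta$ fixes an edge of the tree of $\wh\Delta_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a rigid vertex group or an edge group of $\Lambda$, and let $g\in X$. A primary $\wh G$--tree is also a primary $M$--tree, so $g$ is elliptic in it by (J). We apply this to two kinds of tree. The first is obtained from $\wh T$ by collapsing the edges at surface vertices. It is primary because $Z$ is a direct factor of its centralizer $Z\times D(Z)$. The second is dual to a curve in $\wh\Delta$ that does not bound a M\"obius band. It is primary because such a curve generates its own centralizer.

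The first tree shows that $g$ has no axis in $\wh T$ through a base vertex. By (S2), the trees of the second kind show that $g$ has no axis through a surface vertex, and that if $g$ fixes a surface vertex then it lies in a boundary subgroup there. So every element of $X$ is elliptic in $\wh T$. Since $X$ is finitely generated, it fixes a vertex. If this is a surface vertex, then $X$ consists of boundary elements, so it lies in a single boundary subgroup and fixes an adjacent abelian vertex. This proves (1), as rigid vertex groups are non-abelian.

By (1), the rigid vertex groups and edge groups of $\Lambda$ are elliptic in the tree of $\wh\Delta_\gamma$. Applying (S1) to each surface of $\Lambda$ gives (2).
\end{proof}

\begin{proposition}\label{p:strict}
The restriction $\mu\co M\to N$ is strict. Hence $M$ is a $\Gamma$--limit group.
\end{proposition}
\begin{proof}
Let $\delta$ be given by Lemma \ref{l:compare}(2) with $\gamma$ empty.

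\emph{Surfaces.} A surface group of $\Lambda$ contains a piece $Q$ of $\Lambda_\delta$, and $Q$ fixes a non-abelian vertex $x\in\wh T$. We show that $\mu(Q)$ is non-abelian. If $x$ is a base vertex, then $\mu$ is injective on $Q$. If $x$ is a surface vertex, then by Lemma \ref{l:compare} each boundary subgroup of $Q$ also fixes another vertex, and so fixes an edge at $x$. By (S3), $\mu(Q)$ has finite index in the non-abelian group $\mu(\wh G_x)$. Since $N$ is torsion-free and CSA, $\mu(Q)$ is non-abelian too.

\emph{Peripheral subgroups.} Let $A$ be an abelian vertex stabilizer in the tree of $\Lambda$, with peripheral subgroup $P$. We show that $\mu$ is injective on $P$, and also that
\begin{equation}\label{e:claim}
P\le\wh G_x\quad\text{for every base vertex $x$ with $A\cap\wh G_x\ne1$.}
\end{equation}

Suppose first that some non-trivial element of $A$ fixes an abelian vertex $y\in\wh T$. Then $A\le\wh G_y$. Each edge group incident at $A$ lies in a piece of $\Lambda_\delta$, so it also fixes a non-abelian vertex of $\wh T$, and hence an edge at $y$. Therefore $P\le P_y$, on which $\mu$ is injective. A vertex $x$ as in \eqref{e:claim} is adjacent to $y$, because no non-trivial element fixes two abelian vertices. So \eqref{e:claim} follows from \eqref{e:peripheral}.

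Otherwise, each non-trivial element of $A$ fixes at most one vertex of $\wh T$. By Lemma \ref{l:compare}(1), an edge group incident at $A$ fixes a base vertex. Since $A$ is abelian, it fixes that vertex too, and both assertions follow.

\emph{Envelopes.} A rigid vertex group of $\Lambda$ fixes a base vertex $x$. By \eqref{e:claim}, its whole envelope lies in $\wh G_x$, on which $\mu$ is injective.

Thus $\mu$ is strict, and $M$ is a $\Gamma$--limit group by Theorem \ref{t:sela}.
\end{proof}

It remains to construct $\Phi$. Let $\alpha\in\Mod(G)$. Since $\alpha$ is a conjugation on envelopes, Proposition \ref{p:universal} applies with $K=\wh G$, $f=\alpha$ and $f_i=j_i$. So $\alpha$ extends to a unique endomorphism $\wh\alpha$ of $\wh G$ that is a conjugation on every $N_i$. By uniqueness, $\wh{\alpha\beta}=\wh\alpha\wh\beta$ and $\wh{\ad(g)}=\ad(g)$ for $g\in G$. In particular $\wh\alpha$ is an automorphism. It preserves $G$, and therefore $M$. We define
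\[
\Phi(\alpha)=\wh\alpha|_M .
\]

\begin{proposition}\label{p:modular}
The image of $\Phi$ lies in $\Mod(M)$.
\end{proposition}
\begin{proof}
We may assume that $\alpha$ is a twist or a vertex automorphism of some $\Delta_\gamma$. Regard $\gamma$ as a multicurve in $\wh\Delta$. Each piece of $\wh\Delta_\gamma$ is conjugate to some $N_i$ or to a piece of $\Delta_\gamma$, so $\wh\alpha$ is a conjugation on it. Let $\delta$ be given by Lemma \ref{l:compare}(2). On each piece $Q$ of $\Lambda_\delta$ we then have $\wh\alpha=\ad(k)$ for some $k\in\wh G$. Both $Q$ and $kQk^{-1}$ lie in the malnormal subgroup $M$, so $k\in M$. By Lemma \ref{l:recognize}, $\Phi(\alpha)\in\Mod(M)$.
\end{proof}

This completes the proof of Theorem \ref{t:step}.

\section{Models of resolutions}\label{s:resolutions}

\begin{proof}[Proof of Theorem \ref{t:two}]
Put $L_{n+1}=M_{n+1}=\Gamma$, with $\eta_{n+1}$ the identity. Suppose that $M_{i+1}$ and $\eta_{i+1}$ have been constructed, and let $\rho=\eta_{i+1}\circ\lambda_i$. Write
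\[
L_i=G_1*\cdots*G_r*\mathbb F,
\]
where the $G_j$ are Grushko factors and $\mathbb F$ is free. Regard $\rho|_{G_j}$ as a map to the smallest free factor of $M_{i+1}$ that contains its image. This map is strict, since $\eta_{i+1}$ is injective, so Theorem \ref{t:step} gives a model $M(G_j)$. Set
\[
M_i=M(G_1)*\cdots*M(G_r)*\mathbb F .
\]
This is a toral relatively hyperbolic $\Gamma$--limit group. Let $\eta_i$ be the inclusion. Let $\mu_i$ be the map from Theorem \ref{t:step} on each $M(G_j)$, and $\rho$ on $\mathbb F$. Then $\mu_i$ is strict and $\mu_i\circ\eta_i=\eta_{i+1}\circ\lambda_i$.

Equivalently, $M_i$ is obtained by amalgamating each $M(G_j)$ with $L_i$ along $G_j$. This description does not involve $\mathbb F$, and conjugating $G_j$ merely conjugates $M(G_j)$. So the construction is canonical.

A modular automorphism $\alpha$ of $L_i$ has the form $\ad(g_j)\circ\alpha_j$ on each $G_j$, with $g_j\in L_i$ and $\alpha_j\in\Mod(G_j)$. Let $\Phi(\alpha)$ extend $\alpha$ by $\ad(g_j)\circ\Phi(\alpha_j)$ on $M(G_j)$. The coset $g_jG_j$ is determined by $\alpha$, so by Theorem \ref{t:step}(3) this is well defined. It gives the required homomorphism $\Mod(L_i)\to\Mod(M_i)$.

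Finally, we check the additional condition from Subsection \ref{ss:strict}. Suppose that $L_{i+1}=K_1*\cdots*K_r$ with $\lambda_i(G_j)\le K_j$. If $i<n$, we may build $M_{i+1}$ from a Grushko decomposition refining this one. So in all cases $M_{i+1}=K_1'*\cdots*K_r'$ with $K_j\le K_j'$. By our choice of target for $\rho|_{G_j}$, we have $\mu_i(M(G_j))\le K_j'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
By Theorem \ref{t:sela}, $L$ is the first term of a strict resolution. Take $M=M_0$ and $\eta=\eta_0$. Since $L$ is freely indecomposable, so is $M$, by construction.
\end{proof}

\end{document}
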